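\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[A Short Proof for Hypergeometric Membership]{A Short Proof that Membership is Decidable for Hypergeometric Sequences with Rational Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nosan, Pouly, Shirmohammadi and Worrell proved that one can decide whether a given rational number occurs in a given hypergeometric sequence with rational parameters. We give a short proof of their theorem. Unless the product defining the $n$th term telescopes, we choose one prime according to $n$ and compute the valuation of that term by listing the first few multiples of the prime. The only outside result used is the effective prime number theorem for arithmetic progressions, on which the original proof also relies. The argument gives an explicit bound on the indices that have to be searched.
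\end{abstract}

\maketitle

\section{Introduction}

A recurrence makes it easy to list the terms of a sequence, but it may give no way to certify that some value is absent from the list. For linear recurrences with constant coefficients this is the Skolem Problem, whose decidability remains open~\cite{Survey}. With polynomial coefficients, the question is difficult already at order one. A solution of $f(n)u_n=g(n)u_{n-1}$ is called hypergeometric, and the Membership Problem asks whether it takes a given value~$t$.

Estimating the size of $u_n$ does not settle the matter. The sequence may converge to a quotient of values of the Gamma function, and no general method is known for testing whether such a limit equals $t$. Nosan, Pouly, Shirmohammadi and Worrell~\cite{NPSW} avoided this obstacle when $f$ and $g$ have rational roots. They showed that, outside some easy cases, every sufficiently late term involves a prime that $t$ does not.

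This note reaches the same conclusion by a direct count. After clearing denominators, $u_n$ is, up to a geometric factor, a quotient of products of integers running through residue classes modulo some $b$, up to about $bn$. If a prime $p\equiv1\pmod b$ is close to $bn/(m+\frac12)$, then its only multiples in this range are $p,2p,\ldots,mp$, and these lie in the classes $1,2,\ldots,m$. We take $m$ to be the first class used unequally often by the numerator and the denominator. Then $p,\ldots,(m-1)p$ cancel and $mp$ does not. If there is no such class, the product telescopes.

\subsection{Related work}

The closest work is~\cite{NPSW}. Three ingredients below come from that paper: separating $u_n$ from $t$ by a prime congruent to $1$ modulo a common denominator, obtaining such primes from the estimates of~\cite{BMOR}, and treating telescoping products separately. The proof there computes the residues of the parameters modulo a large prime and shows that their order does not depend on the prime. It then finds two residues enclosing an interval that is unbalanced and grows with the prime, and makes these intervals overlap along an infinite sequence of primes. Proposition~\ref{prop:count} below replaces all of these steps. It also applies whatever the limit of $g/f$, so we do not need the reduction to the limits $\pm1$.

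Counting multiples to find a valuation is classical. A familiar instance is that every prime in $(n,2n]$ divides $\binom{2n}{n}$, as in Erd\H{o}s's proof of Bertrand's postulate~\cite{Erdos}. Landau~\cite{Landau} and Christol~\cite{Christol} expressed the valuations of hypergeometric terms through step functions; see also~\cite{CF,DRR}. Proposition~\ref{prop:count} amounts to evaluating such a function on a single well-chosen step, and we prove it from scratch.

Later papers treat other classes of parameters. Kenison, Nosan, Shirmohammadi and Worrell~\cite{KNSW} decide membership when $f$ and $g$ have different splitting fields, or are monic and split over a quadratic field. In the latter case their prime, like ours, depends on the index. Kenison et al.~\cite{KKLSSW} prove linear growth of the height of $u_n$ for certain sequences with algebraic parameters. Their result for parameters in quadratic fields is not effective.

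\section{The Membership Problem}\label{sec:mp}

Write $\NN=\{0,1,2,\ldots\}$. Let $f,g\in\QQ[x]$, where $f$ has no root in $\NN$. An initial value $u_0\in\QQ$ and the recurrence
\[
 f(n)u_n=g(n)u_{n-1}\qquad(n\geq1)
\]
determine a \emph{hypergeometric sequence} $\langle u_n\rangle_{n=0}^\infty$. It has \emph{rational parameters} if $f$ and $g$ split over $\QQ$, which we assume throughout. The \emph{Membership Problem} takes $f,g,u_0$ and a target $t\in\QQ$ as input, and asks whether $u_n=t$ for some $n\in\NN$.

If $u_0=0$, or if $g$ vanishes at a positive integer, then the sequence is zero from a computable index onwards, and a finite search answers the question. We therefore assume that neither happens. Then no term is zero, so we may also assume that $t\neq0$.

\subsection{Factoring the shift quotient}

Let $b\geq5$ be a common denominator, not necessarily the least, of the roots of $f$ and $g$. Factoring the \emph{shift quotient} $g/f$ gives
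\[
 \frac{g(x)}{f(x)}=c\prod_{i=1}^d(bx+a_i)^{\varepsilon_i}
\]
with $c\in\QQ\setminus\{0\}$ and $a_i\in\ZZ$, where $\varepsilon_i=1$ for the factors of $g$ and $\varepsilon_i=-1$ for those of $f$. Hence
\begin{equation}\label{eq:product}
 u_n=u_0\,c^nP_n,\qquad\text{where}\quad
 P_n:=\prod_{i=1}^d\prod_{k=1}^n(bk+a_i)^{\varepsilon_i}.
\end{equation}
By our assumptions, none of the integers $bk+a_i$ with $k\geq1$ is zero. Put $A:=\max(0,|a_1|,\ldots,|a_d|)$. For $j\in\{1,\ldots,b\}$, define the \emph{excess} of the class $j$ to be
\[
 \delta_j:=\sum_{i\,:\ a_i\equiv j\ (\mathrm{mod}\ b)}\varepsilon_i .
\]
All of these quantities are computable from the input.

\section{The Main Result}

For a prime $p$ and a non-zero rational number $z$, let $v_p(z)$ be the exponent of $p$ in the prime factorisation of $z$.

\subsection{Overview of the proof}

If some excess is non-zero, Proposition~\ref{prop:count} shows that $v_p(P_n)\neq0$ for all primes $p\equiv1\pmod b$ in a range proportional to $n$. Proposition~\ref{prop:primes} supplies such a prime once $n$ is large. If every excess is zero, Proposition~\ref{prop:telescope} decides membership from a closed form for $u_n$.

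\begin{example}
Let $u_0=1$ and
\[
 \frac{g(x)}{f(x)}=\frac{(7x+1)(7x+2)(7x+6)}{(7x-2)(7x+3)(7x+8)}.
\]
With $b=7$ we have $\delta_1=0$ and $\delta_2=1$. Take $n=10$ and $p=29$. The integers $7k+a_i$ in $P_{10}$ lie between $5$ and $78$, so only the multiples $29$ and $58$ matter. The first appears both in the numerator, as $7\cdot4+1$, and in the denominator, as $7\cdot3+8$. The second appears only in the numerator, as $7\cdot8+2$. Thus $v_{29}(u_{10})=1$.
\end{example}

\subsection{Technical Lemmas}

\begin{proposition}\label{prop:count}
Suppose that some excess is non-zero, and let $m\in\{1,\ldots,b\}$ be least with $\delta_m\neq0$. Let $n\in\NN$, and let $p>3A$ be a prime such that $p\equiv1\pmod b$ and
\begin{equation}\label{eq:window}
 \bigl(m+\tfrac13\bigr)p\leq bn\leq\bigl(m+\tfrac23\bigr)p .
\end{equation}
Then $v_p(P_n)=\delta_m$.
\end{proposition}

\begin{proof}
Fix $i$. The numbers $bk+a_i$ with $1\leq k\leq n$ are the integers congruent to $a_i$ modulo $b$ in the interval $(a_i,\,bn+a_i]$, and none of them is zero. By~\eqref{eq:window} and $|a_i|<p/3$, the non-zero multiples of $p$ in this interval are exactly $p,2p,\ldots,mp$. Each has valuation $1$, because $m\leq b<p$. Since $jp\equiv j\pmod b$, the multiple $jp$ is one of the numbers $bk+a_i$ if and only if $a_i\equiv j\pmod b$. Summing over $i$ with weights $\varepsilon_i$ gives
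\[
 v_p(P_n)=\delta_1+\cdots+\delta_m=\delta_m.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:telescope}
Membership is decidable for instances in which every excess is zero.
\end{proposition}

\begin{proof}
The linear factors of $g$ can be paired with those of $f$ so that each pair consists of $bx+a$ and $bx+a+b\ell$, in some order, with $\ell\in\NN$. For all $n\in\NN$,
\[
 \prod_{k=1}^n\frac{bk+a+b\ell}{bk+a}=\prod_{k=1}^{\ell}\frac{b(n+k)+a}{bk+a}.
\]
We can therefore compute $F,G\in\QQ[x]$, without roots in $\NN$, such that $u_n=c^nF(n)/G(n)$ for all $n\in\NN$.

If $c=\pm1$, then for each parity of $n$ the condition $u_n=t$ is a polynomial equation $\pm F(n)=tG(n)$. It either holds identically or has finitely many integer solutions, which we can list.

If $|c|\neq1$, choose a rational $\rho$ strictly between $1$ and $|c|$. As $f$ and $g$ have equal degrees, $g(n)/f(n)$ tends to $c$. Compute $n_0\in\NN$ exceeding all real roots of the non-zero polynomial $g^2-\rho^2f^2$. For $n>n_0$, the ratio $|u_n/u_{n-1}|$ is then always greater than $\rho>1$ or always less than $\rho<1$. So from $n_0$ onwards $|u_n|$ tends monotonically to $\infty$ or to $0$, and it suffices to list terms until, at some index beyond $n_0$, it has passed $|t|$.
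\end{proof}

\subsection{The Main Theorem}

Let $\theta_b(x)$ be the sum of $\log p$ over the primes $p\leq x$ with $p\equiv1\pmod b$, and let $\varphi$ be Euler's function. We use the following case of a result of Bennett, Martin, O'Bryant and Rechnitzer.

\begin{theorem}[{\cite[Theorem 1.2]{BMOR}}]\label{thm:pnt}
For every integer $b\geq3$,
\[
 \Bigl|\theta_b(x)-\frac{x}{\varphi(b)}\Bigr|<\frac{x}{160\log x}
 \qquad\text{whenever}\quad
 x\geq\max\bigl(8\cdot10^9,\ \exp(0.03\sqrt b\,\log^3b)\bigr).
\]
\end{theorem}

\begin{proposition}\label{prop:primes}
Let $b\geq5$, $x\geq3^{b^2}$ and $y=(1+\frac1{4b})x$. Then $\theta_b(y)-\theta_b(x)>x/(5b^2)$. In particular, $(x,y]$ contains a prime congruent to $1$ modulo $b$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:pnt} applies at $x$ and at $y$, since $3^{25}>8\cdot10^9$ and $\log b\leq\sqrt b$. Using $\varphi(b)\leq b$, $y\leq2x$ and $\log x\geq b^2$, we obtain
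\[
 \theta_b(y)-\theta_b(x)>\frac{y-x}{\varphi(b)}-\frac{x+y}{160\log x}
 \geq\frac{x}{4b^2}-\frac{3x}{160b^2}>\frac{x}{5b^2}.\qedhere
\]
\end{proof}

\begin{theorem}[\cite{NPSW}]\label{thm:main}
There is an algorithm that, given a hypergeometric sequence with rational parameters and a target $t\in\QQ$, decides whether $t$ occurs in the sequence.
\end{theorem}

\begin{proof}
By Section~\ref{sec:mp} and Proposition~\ref{prop:telescope}, we may assume that $t\neq0$, that~\eqref{eq:product} holds with $u_0\neq0$, and that some excess is non-zero. Let $m$ be least with $\delta_m\neq0$. Let $H$ be the largest absolute value of a numerator or denominator of $u_0$, $c$ or $t$, and put
\[
 N:=2\max\bigl(3^{b^2},\,3A,\,H\bigr).
\]
We show that $u_n\neq t$ for all $n>N$, so that it suffices to inspect $u_0,\ldots,u_N$.

Let $n>N$ and $x:=bn/(m+\frac23)$. Since $m\leq b$, we have $x>n/2>N/2$. Proposition~\ref{prop:primes} gives a prime $p\equiv1\pmod b$ with $x<p\leq(1+\frac1{4b})x$. This prime satisfies~\eqref{eq:window}, because $(m+\frac13)(1+\frac1{4b})\leq m+\frac23$. It also exceeds $3A$ and $H$. By~\eqref{eq:product} and Proposition~\ref{prop:count},
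\[
 v_p(u_n)=v_p(P_n)=\delta_m\neq0=v_p(t).\qedhere
\]
\end{proof}

\section{Discussion}

The proof also gives an effective lower bound on heights. For $z\in\QQ$ in lowest terms, let $h(z)$ be the logarithm of the larger of the absolute values of its numerator and denominator. Suppose that some excess is non-zero, and let $N_0$ be the bound $N$ above for the target $1$. For $n>N_0$, all primes $p\equiv1\pmod b$ in $(x,(1+\frac1{4b})x]$ have $v_p(u_n)=\delta_m$, so their product divides the numerator or the denominator of $u_n$. Proposition~\ref{prop:primes} then yields
\[
 h(u_n)>\frac{n}{10b^2}\qquad(n>N_0).
\]
This is an explicit form, for rational parameters, of the linear growth studied in~\cite{KKLSSW}. In particular, $u_n=t$ implies $n\leq\max(N_0,10b^2h(t))$.

The simplification concerns the passage from the distribution of primes to decidability. The analytic input is the same as in~\cite{NPSW}, and we do not know how to dispense with it. The constants in Theorem~\ref{thm:pnt} matter only for the explicit bounds: for decidability, any effective form of the prime number theorem for the class $1$ modulo $b$ would do.

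\end{document}
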